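\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{center}
{\large ON THE IRREDUCIBLE MODULES OF IRVING'S ALGEBRA\\[0.5ex]
AND ITS BANACH COMPLETIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
{\small\noindent
{\it Abstract}\quad
Crabb, Duncan and McGregor considered two Banach algebras obtained by completing
the algebra $\C S$ of the monoid $S=\langle x,y,y^{-1}: yx=xy^2\rangle$. They
proved that each is left-primitive and that its points are separated by
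infinite-dimensional irreducible right modules. We give a short, self-contained
proof, the same for both algebras. An appendix gives a short proof of their
classification of the irreducible right modules for $\C S$, all of which are
finite-dimensional.

\vspace{2ex}\noindent
{\it Keywords:} Banach algebra; left-primitive; irreducible module;
semigroup algebra; minimal set

\vspace{2ex}\noindent
2020 {\it Mathematics subject classification:} Primary 46H20; Secondary 16D60, 46H15}

\section{Introduction}

A ring may have a faithful irreducible module on one side and none on the other.
Bergman \cite{Be} discovered this in 1964, and Jategaonkar \cite{Ja} and Irving
\cite{Ir} later found other such rings. Bonsall and Duncan \cite{BoDu} asked
whether the same can happen for a Banach algebra. Their question led Crabb,
Duncan and McGregor \cite{CDM} to complete one of Irving's examples, the algebra
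$\C S$ of the monoid $S=\langle x,y,y^{-1}: yx=xy^2\rangle$.

Identify $y$ with the coordinate function on the unit circle $\T$, and write
$R=\C[y,y^{-1}]$. The elements of $\C S$ are then the finite sums
$\sum_{m\ge0}x^m\phi_m$ with $\phi_m\in R$, multiplied by the rule
\begin{equation}\label{rule}
\phi\,x=x\,\sigma(\phi),\qquad\text{where}\quad \sigma(\phi)(\zeta)=\phi(\zeta^2).
\end{equation}
Let $F$ be either the Wiener algebra $W$, with the $\ell^1$-norm of the Fourier
coefficients, or $C(\T)$, with the supremum norm. The same rule makes
\[
\A=\Big\{a=\sum_{m=0}^\infty x^m\phi_m:\ \phi_m\in F,\ \
\|a\|=\sum_{m=0}^\infty\|\phi_m\|_F<\infty\Big\}
\]
a Banach algebra in which $\C S$ is dense. It is called $A$ when $F=W$, so that
$A=\ell^1(S)$, and $B$ when $F=C(\T)$.

The main result of \cite{CDM} is that {\it $A$ and $B$ are left-primitive, and
each has a family of non-faithful, infinite-dimensional, irreducible right modules
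which separates its points}. Irreducibility is meant in the algebraic sense
throughout. We prove this in Section~\ref{sec banach}, as Theorems~\ref{left}
and~\ref{separate}. The modules are those of \cite{CDM}, and the simplification
comes from two observations.

The first is that $F$ is a module on both sides, and that on either side its
submodules are ideals of $F$. On the left, a non-zero submodule contains elements
close to $1$, and so is everything. On the right, a submodule is controlled by its
set of zeros. This removes the passage from topological to algebraic
irreducibility, the Wiener lemma for restriction algebras, and the auxiliary series
used in \cite{CDM}. For left-primitivity alone the saving is modest, since the two
limits involved come from \cite[Theorem~2.1]{CDM}. The description of submodules as
stable ideals is familiar for skew polynomial rings; see \cite[Section~2.2]{BCM}.

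The second observation concerns separation of points. This needs the infinite
minimal sets of the map $\zeta\mapsto\zeta^2$ to have dense union, a fact for which
\cite{CDM} refers to a separate paper by the same authors. (We have not seen that
paper; Boyland \cite{Bo} proved a stronger density theorem for the two-shift.) But
a single infinite minimal set is enough, because its images under the maps
$\zeta\mapsto\zeta^n$ are again minimal. We obtain one from the Sturmian sequences
of Morse and Hedlund \cite{MH}, and the whole argument takes two paragraphs.

In Section~\ref{sec algebra} we recover the contrasting theorem of \cite{CDM}, that
every irreducible right module for $\C S$ is finite-dimensional, together with the
lists of finite-dimensional irreducible right modules for all three algebras. The
proof in \cite{CDM} finds an eigenvector for $y$ by a descent between two relations
of minimal degree, following Irving. It then uses Banach limits to transfer the
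module to a space of sequences. We keep the choice of a prime $p$ and the polynomial
$y^p-1$ from that proof, but replace the descent by exhibiting one proper submodule,
found by clearing denominators. The eigenspaces of $y$ then give the classification
directly, with no limits and no change of module. De Jeu and Tomiyama
\cite[Section~3]{JT} use eigenspaces similarly for crossed products by a
homeomorphism.

No result of \cite{CDM} is assumed. We do not address the question, raised there,
whether $A$ or $B$ is right-primitive.

\section{Irreducible modules for the Banach algebras $A$ and $B$}
\label{sec banach}

We treat $A$ and $B$ together, with $\A$ and $F$ as above. Write
$e_k(\zeta)=\zeta^k$, and $\hat f(k)$ for the $k$th Fourier coefficient of $f$.
Besides $\sigma$ we use the operator
\[
\tau(f)(\zeta)=\frac12\sum_{\omega^2=\zeta}f(\omega),
\qquad\text{for which}\quad \widehat{\tau(f)}(k)=\hat f(2k).
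\]
Both operators are contractions on $F$, the map $\sigma$ is multiplicative, and
$\tau(\sigma(\phi)f)=\phi\,\tau(f)$. In view of \eqref{rule}, the formulae
\begin{equation}\label{actions}
a\cdot f=\sum_{m=0}^\infty\tau^m(\phi_mf),\qquad
f\cdot a=\sum_{m=0}^\infty\sigma^m(f)\,\phi_m
\qquad\Big(a=\sum_{m=0}^\infty x^m\phi_m\Big)
\end{equation}
therefore make $F$ a left $\A$-module and a right $\A$-module, respectively. In each
case the subalgebra $F$ of $\A$ acts by multiplication, so every submodule is an
ideal of $F$.

\begin{lemma}\label{faithful}
Both actions in \eqref{actions} are faithful.
\end{lemma}

\begin{proof}
The $j$th Fourier coefficient of $e_k\cdot a$ and the $(-k)$th Fourier coefficient
of $a\cdot e_{-j}$ are both equal to $\sum_l\hat\phi_l(j-2^lk)$. Suppose that $a$
acts as zero on either side. Taking $j=2^mk+n$, we get
\[
0=\sum_{l=0}^\infty\hat\phi_l\big(n+(2^m-2^l)k\big)\longrightarrow\hat\phi_m(n)
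\qquad(k\to\infty),
\]
since the $l$th term is bounded by $\|\phi_l\|_F$ and, for $l\ne m$, tends to $0$
by the Riemann--Lebesgue lemma. As $m$ and $n$ are arbitrary, $a=0$.
\end{proof}

\begin{theorem}\label{left}
The left module $F$ is faithful and irreducible. Thus $A$ and $B$ are
left-primitive.
\end{theorem}

\begin{proof}
A non-zero submodule $J$ is an ideal, so it contains some $f$ with $\hat f(0)=1$.
For $g\in R$ we have $\tau^n(g)=\hat g(0)$ for all large $n$. Since $R$ is dense in
$F$ and $\tau$ is a contraction, it follows that $x^n\cdot f=\tau^n(f)\to1$. Hence
$J$ contains an invertible element of $F$, and $J=F$. Lemma~\ref{faithful} gives
faithfulness.
\end{proof}

We now consider the right module $F$. Call a set $K\subseteq\T$ {\it invariant\/} if
it is non-empty and compact and $\zeta^2\in K$ for all $\zeta\in K$. Call it
{\it minimal\/} if, in addition, no proper subset is invariant. (These are the
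$\mu$-sets of \cite{CDM}.) For invariant $K$, the ideal
$I(K)=\{f\in F:f|_K=0\}$ is a right submodule. We write $F(K)=F/I(K)$, which is the
space of restrictions to $K$ of the functions in $F$.

Let $Z(J)\subseteq\T$ be the set of common zeros of an ideal $J$ of $F$. We use two
standard facts \cite[Chapter~VIII]{Ka}. First, $Z(I(K))=K$, because $F$ contains all
smooth functions. Second, $Z(J)$ is empty only if $J=F$, because every maximal ideal
of $F$ is the kernel of evaluation at a point of $\T$.

\begin{theorem}\label{minimal}
For an invariant set $K$, the right module $F(K)$ is irreducible if and only if $K$
is minimal.
\end{theorem}

\begin{proof}
Let $K$ be minimal, and let $J$ be a submodule of $F$ strictly containing $I(K)$.
Then $Z(J)$ is a proper compact subset of $K$. It is closed under squaring, since
$f(\zeta^2)=(f\cdot x)(\zeta)$. So it is empty, and $J=F$. Conversely, an invariant
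set $L\subsetneq K$ gives a submodule $I(L)$ strictly between $I(K)$ and $F$.
\end{proof}

The finite minimal sets are the {\it cycles\/}
$\{\alpha,\alpha^2,\dots,\alpha^{2^{k-1}}\}$ with $\alpha^{2^k}=\alpha\ne0$. Their
union contains the $(2^k-1)$th roots of unity for every $k\ge1$, and so is dense in
$\T$. The infinite minimal sets are just as plentiful.

\begin{lemma}\label{dense}
The infinite minimal sets have dense union in $\T$.
\end{lemma}

\begin{proof}
Fix an irrational $\theta\in(0,1)$. Consider the sequences
$(\varepsilon_n)_{n\ge1}$ of zeros and ones in which, for every $l$, any $l$
consecutive terms have sum within $1$ of $l\theta$. One such sequence is
$\varepsilon_n=\lfloor n\theta\rfloor-\lfloor(n-1)\theta\rfloor$. These sequences
form a compact set which the shift maps into itself, so the points
$\exp(2\pi i\sum_n2^{-n}\varepsilon_n)$ form an invariant set. None of the sequences
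is eventually periodic, since its ones have irrational frequency $\theta$. Hence
none of the points is a root of unity. By compactness and Zorn's lemma, there is
therefore a minimal set $K$ containing no root of unity.

For $n\ge1$ the set $K_n=\{\zeta^n:\zeta\in K\}$ is invariant. It is minimal: if
$L\subseteq K_n$ is invariant, then so is $\{\zeta\in K:\zeta^n\in L\}$, which must
then be $K$. Take any $\alpha\in K$. Each $K_n$ contains the distinct points
$\alpha^{2^mn}$ $(m\ge0)$, so it is infinite. The union of the $K_n$ contains the
powers $\alpha,\alpha^2,\alpha^3,\dots$, which are dense in $\T$.
\end{proof}

\begin{theorem}\label{separate}
As $K$ runs through the infinite minimal sets, the right modules $F(K)$ are
irreducible, infinite-dimensional and non-faithful, and they separate the points of
$\A$. The finite-dimensional irreducible modules $F(K)$ given by the cycles also
separate the points of $\A$.
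\end{theorem}

\begin{proof}
Irreducibility is Theorem~\ref{minimal}. If $K$ is infinite, then $R$ embeds in
$F(K)$, so $F(K)$ is infinite-dimensional. Since $\T$ is not minimal, $I(K)$ is
non-zero, and as a subset of $\A$ it annihilates $F(K)$.

Suppose that $a$ annihilates every module in one of the two families. For each
$f\in F$, the continuous function $f\cdot a$ then vanishes on the union of the
corresponding sets $K$, which is dense. So $F\cdot a=(0)$, and $a=0$ by
Lemma~\ref{faithful}.
\end{proof}

\begin{corollary}
If $ab=1$ in $A$, $B$ or $\C S$, then $ba=1$.
\end{corollary}

\begin{proof}
The implication holds for square matrices, so $ba-1$ annihilates $F(K)$ for every
cycle $K$.
\end{proof}

\section{Appendix: irreducible modules for the semigroup algebra $\C S$}
\label{sec algebra}

The left action in \eqref{actions} restricts to Irving's action of $\C S$ on $R$.

\begin{theorem}\label{left algebra}
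The left $\C S$-module $R$ is faithful and irreducible, so $\C S$ is left-primitive.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{faithful} uses only the vectors $e_k$, which lie in $R$. A
non-zero submodule is an ideal of $R$, so it contains some $f$ with $\hat f(0)=1$,
and then $x^n\cdot f=1$ for large $n$.
\end{proof}

There are two evident families of irreducible right modules. For
$\alpha\in\C\setminus\{0\}$, let $\C_\alpha$ be the one-dimensional module on which
$x$ acts as $0$ and $y$ as $\alpha$. For a cycle $K$ and
$\gamma\in\C\setminus\{0\}$, let $V(K,\gamma)$ be the space of functions on $K$,
with $f\cdot x=\gamma\sigma(f)$ and $f\cdot y=e_1f$. On the basis of point masses
this reads
\begin{equation}\label{cycle}
\delta_{\beta^2}\cdot x=\gamma\delta_\beta,\qquad
\delta_\beta\cdot y=\beta\delta_\beta\qquad(\beta\in K).
\end{equation}
A non-zero submodule of $V(K,\gamma)$ contains an eigenvector of $y$, hence one
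point mass, hence all of them. So $V(K,\gamma)$ is irreducible. It is the
representation $\pi_{\alpha,\gamma}$ of \cite{CDM}, where $\alpha\in K$. By
Theorem~\ref{separate}, the modules $V(K,1)$ already separate the points of $\C S$.
We show that the two families are exhaustive.

\begin{lemma}\label{eigenvalue}
On any irreducible right $\C S$-module $V$, the element $y$ has an eigenvector.
\end{lemma}

\begin{proof}
Suppose not. Factorizing, we see that every non-zero element of $R$ acts injectively
on $V$. Fix $v\ne0$. Either $vx=0$ or $v\in vx\,\C S$, so there is a least $m$ for
which $v,vx,\dots,vx^m$ are linearly dependent over $R$, and $m\ge1$. Then
\[
U=vR\oplus vxR\oplus\dots\oplus vx^{m-1}R
\]
is a free $R$-module, and $vx^mr\in U$ for some non-zero $r\in R$. By \eqref{rule},
$Uxr\subseteq U$.

Choose an odd prime $p$ such that $r$ vanishes at no primitive $p$th root of unity,
and let $\Sigma$ be the set of all elements of $R$ with this property. Squaring
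permutes these roots, so $\Sigma$ is closed under $\sigma$ as well as under
multiplication. Put $q=y^p-1$, so that $\sigma(q)=(y^p+1)q$, and let
\[
N=\{w\in V:\ ws\in Uq\ \text{ for some }s\in\Sigma\}.
\]
This is an $R$-submodule of $V$. It is also stable under $x$, since $ws\in Uq$ gives
\[
wx\,\sigma(s)r=wsxr\in Uqxr=Uxr\,\sigma(q)\subseteq Uq.
\]
Now $N$ contains $vq\ne0$. It does not contain $v$: as $U$ is free, $vs\in Uq$
forces $s\in Rq$, and then $s\notin\Sigma$. This contradicts irreducibility.
\end{proof}

\begin{theorem}\label{classification}
Every irreducible right $\C S$-module $V$ is isomorphic to some $\C_\alpha$ or
$V(K,\gamma)$. In particular $V$ is finite-dimensional, and $\C S$ is not
right-primitive.
\end{theorem}

\begin{proof}
Write $V_\beta=\{w\in V:wy=\beta w\}$. By Lemma~\ref{eigenvalue} there is a non-zero
$v$ in some $V_\alpha$, and $\alpha\ne0$ since $y$ is invertible. If $vx=0$, then
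$V=\C v\cong\C_\alpha$. So suppose that $vx\ne0$, and put
$K=\{\alpha^{2^n}:n\ge0\}$. By \eqref{rule},
\begin{equation}\label{roots}
wx^n(y^{2^n}-\beta)=0\qquad(w\in V_\beta,\ n\ge0).
\end{equation}

{\it Every eigenvalue $\beta$ of $y$ lies in $K$.} Indeed, if $0\ne w\in V_\beta$,
then $v\in\sum_nwx^nR$. By \eqref{roots}, $v$ is annihilated by a finite product of
polynomials $y^{2^n}-\beta$, so $\alpha^{2^n}=\beta$ for some $n$.

Since $vx(y^2-\alpha)=0$ and $vx\ne0$, some square root of $\alpha$ is an eigenvalue,
and so lies in $K$. Hence $K$ is a cycle, of length $k$, say. Squaring is injective
on a cycle, so for $\beta\in K$ we have $-\beta\notin K$, and $y+\beta$ acts
injectively. Cancelling this factor from $wx(y^2-\beta^2)=0$ gives
\begin{equation}\label{shift}
V_{\beta^2}\,x\subseteq V_\beta\qquad(\beta\in K).
\end{equation}

Thus $y$ acts as a scalar on each $vx^n$. It follows that $V=v\,\C[x]$, and likewise
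$V=vx\,\C[x]$. So $v=vxP(x)$ for some polynomial $P$, and $1-xP(x)$ annihilates
$v\,\C[x]=V$. Therefore $V$ is finite-dimensional and $x$ is invertible on $V$.

By \eqref{shift}, $x^k$ maps $V_\alpha$ into itself, so we may choose a non-zero
$u\in V_\alpha$ and $\gamma\ne0$ with $ux^k=\gamma^ku$. The vectors
$\gamma^{-j}ux^j$ $(0\le j<k)$ are eigenvectors of $y$, one for each eigenvalue in
$K$, and they satisfy the relations \eqref{cycle}. They therefore span a submodule
isomorphic to $V(K,\gamma)$, which must be $V$.

Finally, $\C S$ is infinite-dimensional, so it cannot act faithfully on $V$.
\end{proof}

\begin{corollary}
Up to isomorphism, the finite-dimensional irreducible right modules for $A$ and for
$B$ are the $\C_\alpha$ with $|\alpha|=1$ and the $V(K,\gamma)$ with
$0<|\gamma|\le1$.
\end{corollary}

\begin{proof}
These modules extend to $\A$, with $a$ acting on $\C_\alpha$ as $\phi_0(\alpha)$ and
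on $V(K,\gamma)$ by $f\cdot a=\sum_m\gamma^m\sigma^m(f)\,\phi_m|_K$. Conversely, an
irreducible right module is the quotient of $\A$ by a maximal right ideal, which is
closed, so the action is contractive for the quotient norm. If the module is
finite-dimensional, then by density it is irreducible for $\C S$ and is determined by
the action of $\C S$. Theorem~\ref{classification} now applies. The conditions on
$\alpha$ and $\gamma$ hold because $x$, $y$ and $y^{-1}$ act as contractions.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{eigenvalue} starts from a relation among finitely many of the
vectors $vx^n$. Over $A$ or $B$, irreducibility supplies only an infinite series, and
Theorem~\ref{separate} shows that this loss of finiteness changes the answer.
\end{remark}

\end{document}
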